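\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmz}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rmap}{\longrightarrow}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\dhor}{d^{\mathrm{h}}}
\newcommand{\dver}{d^{\mathrm{v}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{The Van Est isomorphism by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Arias Abad and Crainic which compares the Bott-Shulman-Stasheff complex of a Lie groupoid with the Weil algebra of its Lie algebroid. The proof applies the dimension shifting lemma twice, and treats forms of all degrees at once. It does not use representations up to homotopy, auxiliary groupoids, or any previously known case of the theorem. We also show by an example that the groupoid has to be Hausdorff.
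\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper concerns the passage from differential forms on a Lie groupoid to their infinitesimal counterparts. The forms on the nerve of a Lie groupoid $G$ make up the Bott-Shulman-Stasheff complex $\Omega^\bullet(G_\bullet)$ \cite{BSS}. It computes the cohomology of the classifying space, and its cocycles include the multiplicative forms of Poisson and Dirac geometry \cite{BCWZ}. On the infinitesimal side, the Lie algebroid $A$ of $G$ has a Weil algebra $W^{\bullet,\bullet}(A)$ \cite{Meh,AC}. Differentiating normalized forms at the units gives the Van Est map
\[ V:\hat\Omega^q(G_p)\rmap W^{p,q}(A). \]
For $q=0$ this map is due to Van Est \cite{Est} for Lie groups and to Weinstein and Xu \cite{WX} for Lie groupoids, and Crainic \cite{Cra} showed that it is an isomorphism in cohomology in a range of degrees. Arias Abad and Crainic extended this to every $q$. Our aim is to give a simpler proof of their result \cite[Theorem 5.1]{AC}:

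\begin{thmz}\label{main}
Suppose that the source fibers of the Lie groupoid $G$ are $k$-connected, and let $A$ be its Lie algebroid. For every $q\geq 0$, the map
\[ V:H^p(\hat\Omega^q(G_\bullet))\rmap H^p(W^{\bullet,q}(A)) \]
is bijective if $p\leq k$ and injective if $p=k+1$.
\end{thmz}

We know of two earlier proofs, and both are reductions to results of \cite{Cra}. The original one uses the theory of representations up to homotopy \cite{AC2} to replace the Weil complex of a foliation by a leafwise de Rham complex, and then quotes the vanishing theorem \cite[Theorem 2]{Cra}. It also includes a separate combinatorial verification that $V$ is a cochain map. The proof of Cabrera and Drummond \cite{CD} applies the case $q=0$ to an auxiliary groupoid built from copies of $TG$. One must then cut out the forms and the Weil algebra by projections, and match the two Van Est maps. Meinrenken \cite{Mei} has recently given a direct differential-geometric proof of \cite[Theorem 2]{Cra}; this can be inserted in either argument, but the reductions remain.

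Here no such reduction is made. We use the elementary fact that a resolution by objects without cohomology in degrees $1,\ldots,k$ computes cohomology up to degree $k$ (Lemma \ref{shift}), and we use it twice.
\begin{itemize}
\item In a chart adapted to a submersion, the Weil complex of the fibers is the tensor product of a de Rham complex and a Koszul complex. Hence it resolves the sheaf of forms on the base. Resolving that sheaf by products of skyscrapers allows us to compute one fiber at a time. This gives the required vanishing for all $q$ at once.
\item The nerve of $G$ provides a resolution of $W(A)$ by Weil complexes of submersions. The iterated connecting homomorphism is the power of a single operator, and multiplying out this power gives all the components of $V$, with their signs.
\end{itemize}
The only results quoted in the proof are the textbook facts listed in Subsection \ref{facts}.

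Several ingredients come from earlier work. The resolution of $W(A)$ and its contraction are the columns of the double complex of \cite{AC}, which follows \cite{Est,Cra}; a related construction for higher groupoids is used in \cite{CdH}. The expression of $V$ as a zig-zag appears in \cite{AC} for the leading term. Li-Bland and Meinrenken \cite{LM} obtained all of $V$, and its cochain property, from a zig-zag by means of the perturbation lemma. The sheaf-theoretic treatment of fiberwise cohomology is classical (see \cite{Buch}). The comparison (\ref{vietoris}) that we prove along the way is a case of the acyclicity criterion of Bernstein and Lunts \cite[1.9.4]{BL}, and the reduction to products of skyscrapers is the standard device of Godement \cite{God}. What we add is the local splitting of the Weil complex, which removes the need to pass through $q=0$, and the arrangement of the remaining steps into one short and complete argument. We do not obtain a formula for the inverse of $V$; for such formulas when $q=0$, see \cite{MS}.

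\vspace*{.1in}

The paper has five sections. Section \ref{sec:defs} contains the definitions. In Section \ref{sec:map} we write $V$ as the power of an operator, and in Section \ref{sec:submersion} we compute the Weil cohomology of a submersion. Theorem \ref{main} is proved in Section \ref{sec:iso}. Section \ref{sec:haus}, which is not needed for the proof, shows that the theorem fails for non-Hausdorff groupoids.

\section{Lie groupoids and the Weil algebra: definitions and conventions}\label{sec:defs}

In this section we describe the objects that occur in Theorem \ref{main}, with the conventions of \cite{AC}. Manifolds are second countable and Hausdorff. As in \cite{Cra}, this includes the manifold of arrows of a groupoid. Repeated indices are summed.

\subsection{The nerve}
Let $G$ be a Lie groupoid over $M$, with source $s$ and target $t$. Put $G_0=M$, and let $G_p$ be the manifold of strings $(g_1,\ldots,g_p)$ with $s(g_i)=t(g_{i+1})$. The faces $d_0,d_p:G_p\to G_{p-1}$ delete the first and the last arrow, and the other faces $d_i$ multiply $g_i$ and $g_{i+1}$. On $G_1$ we have $d_0=s$ and $d_1=t$. The degeneracy $s_j$ inserts a unit after the first $j$ arrows. The differential of $\Omega^q(G_\bullet)$ is $\delta=\sum_i(-1)^id_i^*$. The forms killed by all the $s_j^*$ are called normalized, and they form the subcomplex $\hat\Omega^q(G_\bullet)$.

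A section $\alpha$ of the Lie algebroid $A$ is a right invariant vector field on $G$, tangent to the source fibers. Letting it act on $g_1$ gives a vector field $\alpha^p$ on $G_p$; we put $\alpha^0=\rho(\alpha)$, where $\rho$ is the anchor. We also write $t:G_p\to M$ for the map $t(g_1)$, the identity if $p=0$. The following is immediate from the definitions.
\begin{enumerate}[(a)]
\item The maps $d_i$ with $i\geq 1$, and all the maps $s_j$, commute with $t$.
\item For $i,j\geq 1$, the maps $d_i$ and $s_j$ relate the vector fields induced by $\alpha$ on their domain and range.
\item The map $d_0:G_{p+1}\to G_p$ is a submersion whose fibers are source fibers of $G$. The vector fields $\alpha^{p+1}$ identify $t^*A$ with the tangent bundle to these fibers.
\end{enumerate}

\subsection{The Weil algebra}
We use the description by generators (compare \cite[\S 3.2]{AC} and \cite{Meh}). Let $A$ be any Lie algebroid over $M$. Let $e_a$ be a frame over $U\subset M$, with dual frame $\theta^a$ and with $[e_b,e_c]=c^a_{bc}e_a$. Denote by $L_a$ and $i_a$ the Lie derivative and the contraction along $\rho(e_a)$.

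\begin{definition}
Over $U$, the Weil algebra is
\[ W(A|_U)=\Lambda[\theta^a]\otimes S[\mu^a]\otimes\Omega(U). \]
Here $\theta^a$, $\mu^a$ and $\Omega^j(U)$ have bidegrees $(1,0)$, $(1,1)$ and $(0,j)$, and signs are governed by the total degree. The vertical differential $\dver$ is the odd derivation which extends the de Rham differential $\ud$ by $\dver\theta^a=\mu^a$, $\dver\mu^a=0$. The horizontal differential $\dhor$ is the odd derivation which anticommutes with $\dver$ and satisfies
\[ \dhor f=\theta^aL_af\quad (f\in C^\infty(U)),\qquad \dhor\theta^a=-\tfrac12c^a_{bc}\theta^b\theta^c. \]
Under a change of frame, the $\theta^a$ transform as sections of $A^*$ and the $\mu^a$ as their $\dver$-images. The local algebras thus glue to a sheaf, and $W(A)$ is its algebra of global sections.
\end{definition}

Locally, $W(A)$ is generated by the functions, the $\theta^a$ and their $\dver$-images. So an identity between derivations compatible with $\dver$ need only be checked on functions and on the $\theta^a$; for instance, $\dhor\dhor=0$. In the same way,
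\begin{equation}\label{dforms}
\dhor\eta=\theta^aL_a\eta-\mu^ai_a\eta\qquad(\eta\in\Omega(U)).
\end{equation}
Indeed, both sides are odd derivations in $\eta$ and agree on functions, while
\[ \dhor(\ud f)=-\dver(\theta^aL_af)=\theta^aL_a\ud f-\mu^ai_a\ud f. \]

An element $c\in W^{p,q}(A)$ is determined by its \emph{components} $c_i(\alpha_1,\ldots,\alpha_{p-i}|\alpha)$, where the sections $\alpha_l$ and $\alpha$ have constant coefficients in a local frame. To obtain $c_i$, keep the terms of $c$ of degree $i$ in the $\mu^a$ and substitute
\begin{equation}\label{components}
\theta^{a_1}\cdots\theta^{a_{p-i}}\mu^{b_1}\cdots\mu^{b_i}\,\eta\ \mapsto\ \det\big(\theta^{a_l}(\alpha_m)\big)\,\theta^{b_1}(\alpha)\cdots\theta^{b_i}(\alpha)\,\eta .
\end{equation}
These are the values, on such sections, of the operators $c_i$ of \cite[Definition 3.1]{AC}.

\subsection{The components of the Van Est map}
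Let $A$ be again the Lie algebroid of $G$. For $\alpha\in\Gamma(A)$, define operators from $\Omega(G_p)$ to $\Omega(G_{p-1})$ by
\[ R_\alpha=s_0^*L_{\alpha^p},\qquad J_\alpha=s_0^*i_{\alpha^p}. \]
For $\omega\in\hat\Omega^q(G_p)$, the element $V(\omega)$ is specified in \cite[Section 4]{AC} by
\begin{equation}\label{Vdef}
V(\omega)_i(\alpha_1,\ldots,\alpha_{p-i}|\alpha)=(-1)^{\frac{p(p+1)}2+i}\sum_{\sigma\in S_p(i)}\mathrm{sgn}(\sigma)\,D_{\sigma(1)}\cdots D_{\sigma(p)}\,\omega .
\end{equation}
Here $D_l=R_{\alpha_l}$ for $l\leq p-i$ and $D_l=J_\alpha$ for $l>p-i$. The set $S_p(i)$ consists of the permutations for which $p-i+1,\ldots,p$ occur in increasing order in the list $\sigma(1),\ldots,\sigma(p)$. We assume no property of $V$.

\subsection{Standard facts}\label{facts}
We will use the following.
\begin{enumerate}[(F1)]
\item The inclusion of the normalized subcomplex of a cosimplicial vector space is an isomorphism in cohomology \cite[\S 8.3]{Wei}.
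\item On a manifold, short exact sequences of sheaves of real vector spaces give long exact sequences in cohomology, and sheaves of $C^\infty$-modules have no cohomology in positive degrees. Hence any resolution by such modules, with $\R$-linear differentials, computes sheaf cohomology \cite[Chapter 5]{War}.
\item The Poincar\'e lemma holds on a ball, with smooth dependence on parameters.
\end{enumerate}

\section{The Van Est map}\label{sec:map}

In this section we resolve $W(A)$ by means of the nerve, and we express $V$ in terms of this resolution.

Let $A_p=t^*A$ be the Lie algebroid over $G_p$ with anchor $t^*\alpha\mapsto\alpha^p$ and bracket $[t^*\alpha,t^*\beta]=t^*[\alpha,\beta]$, and put $W_p=W(A_p)$. Thus $W_0=W(A)$ and, by (c), $A_{p+1}$ is the tangent bundle to the fibers of $d_0:G_{p+1}\to G_p$.

A frame of $A$ over $U$ pulls back to a frame of $A_p$ over $t^{-1}(U)$. There, an element of $W_p$ is a sum of terms $w\eta$, with $w$ a monomial in the $\theta^a,\mu^a$ and $\eta$ a form. Each map $f$ in (a) induces an algebra homomorphism $f^*(w\eta)=w\,f^*\eta$, which commutes with $\dver$ and does not depend on the frame. The maps in (b) commute with $\dhor$ as well, as one sees on functions and on the $\theta^a$. We define
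\[ \partial=\sum_{i=1}^{p+1}(-1)^{i-1}d_i^*:W_p\rmap W_{p+1},\qquad T=s_0^*\dhor:W_p^{r,q}\rmap W_{p-1}^{r+1,q}, \]
with $s_0^*=0$ on $W_0$. The simplicial identities, in particular $d_1s_0=\mathrm{id}$ and $d_is_0=s_0d_{i-1}$ for $i\geq2$, give
\begin{equation}\label{contraction}
\partial\partial=0,\qquad \partial\dhor=\dhor\partial,\qquad s_0^*\partial+\partial s_0^*=1 .
\end{equation}
On $\Omega(G_p)=W_p^{0,\bullet}$ we also have
\begin{equation}\label{d0}
\delta=d_0^*-\partial,\qquad \partial d_0^*=d_0^*\delta,\qquad s_0^*d_0^*=1,\qquad \dhor d_0^*=0 .
\end{equation}
The second of these comes from $d_0d_i=d_{i-1}d_0$ for $i\geq 1$, and the last from (c) and (\ref{dforms}).

\begin{proposition}\label{power}
For $\omega\in\hat\Omega^q(G_p)$, the formula \eqref{Vdef} gives the components of
\[ V(\omega)=(-1)^{\frac{p(p+1)}2}\,T^p\omega . \]
Moreover, $V\delta=\dhor V$ and $V\ud=(-1)^p\dver V$.
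\end{proposition}

\begin{proof}
Write $R_a=R_{e_a}$ and $J_a=J_{e_a}$. Let $\eta$ be a normalized form on $G_p$, with $p\geq1$. Then $s_0^*\eta=0$, so $s_0^*$ kills the term $(\dhor w)\eta$ of $\dhor(w\eta)$. By (\ref{dforms}), applied to $A_p$, what remains is
\begin{equation}\label{recursion}
T(w\eta)=\theta^aw\,R_a\eta-(-1)^{|w|}\mu^aw\,J_a\eta .
\end{equation}
Since $s_0s_j=s_{j+1}s_0$ and $s_{j+1}^*$ commutes with $\dhor$, we have $s_j^*T\eta=Ts_{j+1}^*\eta=0$. Hence the coefficients $R_a\eta$ and $J_a\eta$ of $T\eta$ are normalized, and (\ref{recursion}) can be iterated.

We find that $T^p\omega$ is a sum over all words of length $p$ in the letters $R_a,J_b$. Suppose that a word contains $R_{a_1},\ldots,R_{a_{p-i}}$, from left to right, and $J_{b_1},\ldots,J_{b_i}$. Its contribution is
\[ (-1)^{i+N}\,\theta^{a_1}\cdots\theta^{a_{p-i}}\mu^{b_1}\cdots\mu^{b_i}\cdot(\text{the word applied to }\omega), \]
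where $N$ counts the pairs in which a $J$ stands to the left of an $R$. Now substitute (\ref{components}). Each $J$ becomes $J_\alpha$, and the determinant distributes $\alpha_1,\ldots,\alpha_{p-i}$ over the $R$'s according to a permutation $\lambda$, with sign $\mathrm{sgn}(\lambda)$. The positions of the $J$'s together with $\lambda$ amount to an element $\sigma\in S_p(i)$, which has $N$ more inversions than $\lambda$. This gives (\ref{Vdef}).

For the differentials, (\ref{contraction}) implies $T\partial=\dhor-\partial T$, and clearly $T\dhor=0$. By induction on $n$,
\begin{equation}\label{Tn}
T^{n+1}\partial=(-1)^n(\dhor T^n-\partial T^{n+1}).
\end{equation}
For $\omega\in\Omega^q(G_p)$ we have $T^{p+1}\omega=0$ and $Td_0^*\omega=0$. Therefore
\[ T^{p+1}\delta\omega=-T^{p+1}\partial\omega=(-1)^{p+1}\dhor T^p\omega, \]
that is, $V\delta=\dhor V$. The last formula holds because $T$ anticommutes with $\dver$.
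\end{proof}

\section{The Weil algebra of a submersion}\label{sec:submersion}

In this section we show that the complexes $W_{p+1}$ have no cohomology in degrees $1,\ldots,k$. We begin with dimension shifting, in the form in which it will be used.

\begin{lemma}\label{shift}
Let $0\to X\to K_0\stackrel{\partial}{\to}K_1\stackrel{\partial}{\to}\cdots$ be an exact sequence, either of cochain complexes in non-negative degrees or of sheaves on a manifold. Suppose that $H^r(K_p)=0$ for all $p$ and all $1\leq r\leq k$. Then the iterated connecting homomorphism
\[ \tau:H^p\big(H^0(K_\bullet),\partial\big)\rmap H^p(X) \]
is bijective for $p\leq k$ and injective for $p=k+1$.
\end{lemma}

\begin{proof}
Let $X_p\subset K_p$ be the kernel of $\partial$, so that $X_0\cong X$. Since $H^0$ is left exact, $H^0(X_p)$ is the space of $p$-cocycles of $H^0(K_\bullet)$. This settles the case $p=0$. For $p\geq 1$, $\tau$ is the composition
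\[ H^0(X_p)/\partial H^0(K_{p-1})\rmap H^1(X_{p-1})\rmap\cdots\rmap H^p(X_0) \]
of the connecting maps of the sequences $0\to X_j\to K_j\to X_{j+1}\to0$. By the long exact sequences, the first arrow is injective and, for $1\leq r\leq k$, the arrow entering $H^r$ is surjective and the arrow leaving $H^r$ is injective.
\end{proof}

\begin{proposition}\label{vanishing}
Let $\pi:P\to B$ be a surjective submersion whose fibers are connected and have no de Rham cohomology in degrees $1,\ldots,k$. Let $\F\subset TP$ be the Lie algebroid of vectors tangent to the fibers. Then, for every $q$,
\[ \pi^*:\Omega^q(B)\stackrel{\sim}{\rmap}H^0(W^{\bullet,q}(\F)),\qquad H^r(W^{\bullet,q}(\F))=0\quad(1\leq r\leq k). \]
\end{proposition}

\begin{proof}
By a \emph{box} we mean a chart $U\times D$ of $P$ in which $\pi$ is the projection onto a chart $U$ of $B$, and $D$ is a ball. Boxes form a basis of the topology. Let $E$ be a sheaf on $B$, and let $\K^\bullet$ be a complex of sheaves on $P$ whose terms are $C^\infty_P$-modules, with a map $\pi^{-1}E\to\K^0$. Suppose that
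\begin{equation}\label{box}
0\rmap E(U)\rmap\K^0(U\times D)\rmap\K^1(U\times D)\rmap\cdots
\end{equation}
is exact for every box. Passing to stalks, we see that $\K^\bullet$ resolves $\pi^{-1}E$. By (F2), the complex $\K^\bullet(P)$ then computes $H^\bullet(P;\pi^{-1}E)$. We apply this remark to two complexes.

\medskip
{\bf Step 1: the Weil complex.} On a box, take coordinates $x^l$ on $U$ and $y^a$ on $D$, and use the frame $\partial/\partial y^a$ of $\F$. Then $\dhor$ vanishes on $\theta^a$, $\mu^a$ and $\ud x^l$, while
\[ \dhor f=\theta^a\frac{\partial f}{\partial y^a},\qquad \dhor(\ud y^a)=-\mu^a . \]
So the Weil algebra of the box is a tensor product of three complexes over $\R$:
\[ \big(C^\infty(U\times D)\otimes\Lambda[\theta^a]\big)\otimes\big(\Lambda[\ud y^a]\otimes S[\mu^a]\big)\otimes\Lambda[\ud x^l]. \]
The first is the de Rham complex of $D$ with parameters in $U$, and has cohomology $C^\infty(U)$ by (F3). The second is a tensor product of Koszul complexes $\Lambda[\ud y]\otimes S[\mu]$, in which $\mu^n\ud y\mapsto-\mu^{n+1}$, and has cohomology $\R$. The third has zero differential. Thus the cohomology is $\Omega(U)$, in bidegrees $(0,\bullet)$. This is the exactness of (\ref{box}) for the sheaf $E=\Omega^q_B$ of $q$-forms on $B$, and so
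\begin{equation}\label{step1}
H^r(W^{\bullet,q}(\F))\cong H^r(P;\pi^{-1}\Omega^q_B).
\end{equation}

\medskip
{\bf Step 2: forms on separate fibers.} Call a sheaf $I$ on $B$ \emph{elementary} if there is a family of points $b_j\in B$, repetitions allowed, such that
\[ I(U)=\prod_{j:\ b_j\in U}\R . \]
Given such a sheaf, let $P_j=\pi^{-1}(b_j)$ and define, for $O\subset P$ open,
\[ \K^r(O)=\prod_j\Omega^r(O\cap P_j). \]
These are sheaves of $C^\infty_P$-modules, and they form a complex under the de Rham differential. A box $U\times D$ meets $P_j$ in a ball if $b_j\in U$, and misses it otherwise. Hence (\ref{box}) is exact for $E=I$, by (F3), and
\[ H^r(P;\pi^{-1}I)\cong\prod_jH^r_{dR}(P_j). \]
By the hypothesis on the fibers, this vanishes for $1\leq r\leq k$, and for $r=0$ pull-back identifies it with $I(B)$.

\medskip
{\bf Step 3: shifting.} Every sheaf $E$ of real vector spaces on $B$ embeds in an elementary one: take as indices the pairs $(b,\ell)$, where $\ell$ is a linear form on the stalk $E_b$, and send a section $e$ to the family $\ell(e_b)$. So there is a resolution $0\to E\to I_0\to I_1\to\cdots$ by elementary sheaves. These are $C^\infty_B$-modules, hence $I_\bullet(B)$ computes $H^\bullet(B;E)$. The functor $\pi^{-1}$ is exact and, by Step 2, Lemma \ref{shift} applies to the resolution $\pi^{-1}I_\bullet$ of $\pi^{-1}E$, whose complex of global sections is $I_\bullet(B)$. We obtain isomorphisms
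\begin{equation}\label{vietoris}
H^r(B;E)\cong H^r(P;\pi^{-1}E)\qquad(r\leq k),
\end{equation}
given by pull-back when $r=0$. For $E=\Omega^q_B$, the left hand side is $\Omega^q(B)$ if $r=0$, and it vanishes for $r>0$ by (F2). Together with (\ref{step1}), this proves the proposition.
\end{proof}

\begin{remark}
The submersion need not be proper or locally trivial, so primitives found on the individual fibers do not obviously fit into a smooth family. The proof never has to make them fit: the forms in Step 2 have no regularity across the fibers.
\end{remark}

\section{The Van Est isomorphism}\label{sec:iso}

We can now prove the main result. A $k$-connected manifold has no de Rham cohomology in degrees $1,\ldots,k$, so the following statement contains Theorem \ref{main}.

\begin{theorem}\label{iso}
Let $G$ be a Lie groupoid whose source fibers are connected and have no de Rham cohomology in degrees $1,\ldots,k$. For every $q$, the map
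\[ V:H^p(\hat\Omega^q(G_\bullet))\rmap H^p(W^{\bullet,q}(A)) \]
is bijective for $p\leq k$ and injective for $p=k+1$.
\end{theorem}

\begin{proof}
By (\ref{contraction}), we have an exact sequence of $\dhor$-complexes
\[ 0\rmap W^{\bullet,q}(A)\stackrel{\partial}{\rmap}W_1^{\bullet,q}\stackrel{\partial}{\rmap}W_2^{\bullet,q}\stackrel{\partial}{\rmap}\cdots . \]
Put $K_p=W_{p+1}^{\bullet,q}$. Proposition \ref{vanishing}, applied to $d_0:G_{p+1}\to G_p$, shows that $H^r(K_p)=0$ for $1\leq r\leq k$ and that $d_0^*$ identifies $\Omega^q(G_p)$ with $H^0(K_p)$. By (\ref{d0}), this identification turns $\delta$ into $\partial$. Lemma \ref{shift} therefore gives a map
\[ \tau:H^p(\Omega^q(G_\bullet))\rmap H^p(W^{\bullet,q}(A)) \]
which is bijective for $p\leq k$ and injective for $p=k+1$.

It remains to compute $\tau$. If $\partial z=0$, then $s_0^*z$ is a $\partial$-preimage of $z$. So each connecting map is induced by $\dhor s_0^*$, and the kernel of $\partial$ in $W_1$ is identified with $W(A)$ by $s_0^*$. For a cocycle $\omega\in\Omega^q(G_p)$, the class $\tau[\omega]$ is thus represented by
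\[ s_0^*(\dhor s_0^*)^pd_0^*\omega=T^ps_0^*d_0^*\omega=T^p\omega . \]
If $\omega$ is normalized, this is $(-1)^{p(p+1)/2}V(\omega)$ by Proposition \ref{power}. The theorem now follows from (F1).
\end{proof}

\section{Non-Hausdorff groupoids}\label{sec:haus}

In foliation theory one often allows the manifold of arrows to be non-Hausdorff. We show here that Theorem \ref{main} cannot be read in that generality.

Section \ref{sec:map} makes no use of the Hausdorff condition. If $\omega\in\hat\Omega^q(G_p)$ is a cocycle and $p\geq1$, then $\partial\omega=d_0^*\omega$ is killed by $T$, and (\ref{Tn}) gives $\partial T^p\omega=\dhor T^{p-1}\omega$. On $W(A)$ we have $\partial=t^*$. Hence every class of positive degree in the image of $V$ becomes exact when pulled back to $W_1$.

\begin{example}
Let $M=\R^3\setminus\{0\}$ be foliated by horizontal planes, and let $G$ be the monodromy groupoid, whose arrows are leafwise homotopy classes of paths. This is a standard example of a non-Hausdorff Lie groupoid (see \cite{HL}). Its source fibers are the universal covers of the leaves, so they are contractible. Consider the leafwise $2$-form
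\[ c=\frac{\ud x\wedge\ud y}{x^2+y^2+z^2}\in W^{2,0}(A), \]
which is a cocycle because the leaves have dimension two. If its class were in the image of $V$, we would have $t^*c=\dhor\eta$ for a smooth $1$-form $\eta$ along the source fibers.

For $z\in\R$ and $u\in[0,2\pi]$, let $\gamma_z(u)\in G$ be the class of the circular arc from $(1,0,z)$ to $(\cos u,\sin u,z)$. It depends smoothly on $(z,u)$, so $\int_{\gamma_z}\eta$ is a continuous function of $z\in\R$. For $z\neq0$, the map $t$ identifies the source fiber over $(1,0,z)$ with the plane at height $z$, and $\gamma_z$ with the unit circle. By Stokes' theorem,
\[ \int_{\gamma_z}\eta=\int_{x^2+y^2\leq1}\frac{\ud x\,\ud y}{x^2+y^2+z^2}=\pi\log(1+z^{-2}), \]
which is unbounded as $z\to0$. This contradiction shows that $V$ is not surjective for $p=2$, $q=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC} C.~Arias Abad and M.~Crainic, The Weil algebra and the Van Est isomorphism, \emph{Ann. Inst. Fourier} \textbf{61} (2011), 927--970; arXiv:0901.0322.

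\bibitem{AC2} C.~Arias Abad and M.~Crainic, Representations up to homotopy of Lie algebroids, \emph{J. Reine Angew. Math.} \textbf{663} (2012), 91--126.

\bibitem{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Mathematics 1578, Springer, 1994.

\bibitem{BSS} R.~Bott, H.~Shulman and J.~Stasheff, On the de Rham theory of certain classifying spaces, \emph{Advances in Math.} \textbf{20} (1976), 43--56.

\bibitem{Buch} N.~Buchdahl, On the relative de Rham sequence, \emph{Proc. Amer. Math. Soc.} \textbf{87} (1983), 363--366.

\bibitem{BCWZ} H.~Bursztyn, M.~Crainic, A.~Weinstein and C.~Zhu, Integration of twisted Dirac brackets, \emph{Duke Math. J.} \textbf{123} (2004), 549--607.

\bibitem{CdH} A.~Cabrera and M.~del Hoyo, Geometric differentiation of simplicial manifolds, preprint (2026), arXiv:2602.09885.

\bibitem{CD} A.~Cabrera and T.~Drummond, Van Est isomorphism for homogeneous cochains, \emph{Pacific J. Math.} \textbf{287} (2017), 297--336; arXiv:1602.06887.

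\bibitem{Cra} M.~Crainic, Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes, \emph{Comment. Math. Helv.} \textbf{78} (2003), 681--721.

\bibitem{Est} W.~T.~van Est, Group cohomology and Lie algebra cohomology in Lie groups I, II, \emph{Proc. Kon. Ned. Akad.} \textbf{56} (1953), 484--504.

\bibitem{God} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem{HL} M.~del Hoyo and D.~L\'opez Garcia, On Hausdorff integrations of Lie algebroids, arXiv:2003.14364.

\bibitem{LM} D.~Li-Bland and E.~Meinrenken, On the Van Est homomorphism for Lie groupoids, \emph{Enseign. Math.} \textbf{61} (2015), 93--137; arXiv:1403.1191.

\bibitem{Meh} R.~Mehta, \emph{Supergroupoids, double structures, and equivariant cohomology}, PhD thesis, Berkeley (2006), arXiv:math/0605356.

\bibitem{Mei} E.~Meinrenken, A note on the cohomology of pullback Lie algebroids, preprint (2026), arXiv:2607.23859.

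\bibitem{MS} E.~Meinrenken and M.~A.~Salazar, Van Est differentiation and integration, \emph{Math. Ann.} \textbf{376} (2020), 1395--1428; arXiv:1906.02080.

\bibitem{War} F.~Warner, \emph{Foundations of differentiable manifolds and Lie groups}, Graduate Texts in Mathematics 94, Springer, 1983.

\bibitem{Wei} C.~Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\bibitem{WX} A.~Weinstein and P.~Xu, Extensions of symplectic groupoids and quantization, \emph{J. Reine Angew. Math.} \textbf{417} (1991), 159--189.

\end{thebibliography}
\end{document}
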